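\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newcommand\Cs{\mathscr{C}}
\newcommand\Ds{\mathscr{D}}
\newcommand\Ps{\mathscr{P}}
\newcommand\SF{\mathrm{SF}}
\newcommand\Rel{\mathrm{Rel}}
\newcommand\id{\mathrm{id}}
\newcommand\Kb{\mathbf{K}}
\newcommand\Lb{\mathbf{L}}
\newcommand\Jc{\mathcal{J}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Stay{\mathrm{Stay}}
\newcommand\sa{\mathbf{a}}
\newcommand\sbb{\mathbf{b}}
\newcommand\se{\mathbf{e}}
\newcommand\su{\mathbf{u}}
\newcommand\sv{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

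\title{Optimal Level Bounds for Concatenation Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how high one must climb in a concatenation hierarchy to separate
or define regular languages of a given size. If two languages recognized by one
nondeterministic automaton with $n$ states are separable at some level, then
they are separable at level $n-\frac12$, whatever the basis. In particular,
first-order separability coincides with $\Sigma_n$-separability. If a language
lies in the hierarchy but not in level $k-\frac12$, then its syntactic monoid
has more than $1^2+2^2+\cdots+k^2$ elements. Both bounds are exact for the
dot-depth and Straubing-Th\'erien hierarchies.
\end{abstract}

\maketitle

\section{Introduction}

A concatenation hierarchy starts from a class $\Cs$ of regular languages and
alternates polynomial and Boolean closure. This produces levels
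$\Cs[0]\subseteq\Cs[\frac12]\subseteq\Cs[1]\subseteq\cdots$, whose union is the
star-free closure $\SF(\Cs)$. The union and the individual levels have mostly
been studied by different methods. This paper connects them quantitatively. When
a membership or separation instance has a solution in the union, we find a level
that contains one, and we show that no lower level suffices in general.

\medskip\noindent\textbf{Historical background.}
The study of the union began with Sch\"utzenberger's theorem~\cite{Sch}: a
language is star-free exactly when its syntactic monoid is finite and aperiodic.
McNaughton and Papert~\cite{MP} identified these languages with the first-order
definable ones. Henckell~\cite{Hen} computed the aperiodic pointlike sets, which
decides whether two regular languages have a star-free separator. Other proofs
followed~\cite{HRS,PZfo,vGS}. The operator $\Cs\mapsto\SF(\Cs)$ was characterized
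algebraically by Straubing~\cite{Str}, and Place and Zeitoun~\cite{PZsf}
extended Henckell's theorem to it for finite bases and for bases of group
languages.

The levels were introduced by Cohen and Brzozowski~\cite{CB}. Brzozowski and
Knast~\cite{BK} proved that the dot-depth hierarchy is infinite, and
Thomas~\cite{Tho} and Perrin and Pin~\cite{PP} showed that levels count blocks of
quantifiers. Place and Zeitoun~\cite{PZgen} extended strictness to all finite
bases, and the logical description to all bases. Membership has since been
solved for dot-depth three~\cite{PZ3}, and a recent preprint~\cite{All}
announces its decidability for every level of the dot-depth hierarchy.

Less is known about the level that an input of a given size may require. The
classical proofs do yield bounds. Sch\"utzenberger's induction spends a bounded
number of levels on each class in a chain of $\Jc$-classes, and cascade
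decompositions give bounds for deterministic automata~\cite{CB}. For separation,
the closest earlier result we know is in~\cite{PZfo}. It bounds the quantifier
rank of a separator, and hence its level, by an exponential in the size of a
recognizing monoid. This is doubly exponential in the number of states.

\medskip\noindent\textbf{Contributions.}
We say that an automaton \emph{recognizes} a language if it accepts it for some
choice of initial and final states. Our main theorem makes no finiteness or
effectiveness assumption on the basis.

\begin{theorem}\label{thm:sep}
Let $\Cs$ be a basis, and let $L_1,L_2$ be recognized by the same
nondeterministic automaton with $n\geq2$ states. If $L_1$ is
$\SF(\Cs)$-separable from $L_2$, then it is $\Cs[n-\frac12]$-separable
from~$L_2$.
\end{theorem}

Two automata can always be replaced by their disjoint union. Thus, if languages
accepted with $n_1$ and $n_2$ states are first-order separable, a
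$\Sigma_{n_1+n_2}(<)$ sentence separates them. A complete deterministic automaton
recognizes the complement of its language, which gives the following corollary.

\begin{corollary}\label{cor:dfa}
A language of $\SF(\Cs)$ accepted by a complete deterministic automaton with
$n\geq2$ states belongs to $\Cs[n-\frac12]$, and so does its complement.
\end{corollary}

Our second theorem finds a structure in the syntactic monoid of every language
of high level. The \emph{width} of a $\Jc$-class is the smaller of its number of
$\Rc$-classes and its number of $\Lc$-classes. A \emph{ladder} of length $k$ is
a chain $J_1>\cdots>J_k$ of regular $\Jc$-classes, none of which is the minimal
ideal, such that each $J_i$ has width at least~$i$.

\begin{theorem}\label{thm:ladder}
Let $\Cs$ be a basis and $k\geq1$. If $L\in\SF(\Cs)$ and
$L\notin\Cs[k-\frac12]$, then the syntactic monoid of $L$ contains a ladder of
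length $k$. In particular, it has at least $1+k(k+1)(2k+1)/6$ elements.
\end{theorem}

Hence the languages recognized by an aperiodic monoid with $m$ elements have
dot-depth at most $\lceil(3m)^{1/3}\rceil$. Finally, neither theorem can be
improved.

\begin{theorem}\label{thm:opt}
Let $\Cs$ be the basis of the dot-depth or of the Straubing-Th\'erien hierarchy,
over at least three letters.
\begin{enumerate}
\item For every $n\geq2$, some star-free language outside $\Cs[n-1]$ is accepted
by a complete deterministic automaton with $n$ states.
\item For every $k\geq1$, some star-free language outside $\Cs[k-\frac12]$ has a
syntactic monoid with exactly $1+k(k+1)(2k+1)/6$ elements.
\end{enumerate}
For an arbitrary finite basis over at least two letters, the first item holds
with $cn$ states, where $c$ depends only on the basis.
\end{theorem}

These are worst-case statements. They do not compute the least level of a
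particular language, and we claim no new decidability result. None of the proofs
uses~\cite{All}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:rel} studies
idempotent relations. Theorems~\ref{thm:sep}, \ref{thm:ladder} and~\ref{thm:opt}
are proved in Sections~\ref{sec:sep}, \ref{sec:memb} and~\ref{sec:opt},
respectively.

\section{Preliminary definitions and tools}\label{sec:prelim}

\noindent\textbf{Concatenation hierarchies.}
Fix a finite alphabet $A$, and write $\varepsilon$ for the empty word. A
\emph{basis} is a Boolean algebra $\Cs$ of regular languages over $A$ that is
closed under left and right quotients by words. For a class $\Ds$, the class
$Pol(\Ds)$ consists of the finite unions of \emph{monomials}
$K_0a_1K_1\cdots a_dK_d$, where $d\geq0$, $K_i\in\Ds$ and $a_i\in A$. Set
$\Cs[0]=\Cs$ and $\Cs[k+\frac12]=Pol(\Cs[k])$, and let $\Cs[k+1]$ be the Boolean
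closure of $\Cs[k+\frac12]$. The Straubing-Th\'erien hierarchy has basis
$\{\emptyset,A^*\}$, and the dot-depth hierarchy has basis
$\{\emptyset,\{\varepsilon\},A^+,A^*\}$. Once $\Cs$ is fixed, we abbreviate
\[
\Sigma_0=\Cs,\qquad \Sigma_k=\Cs[k-\tfrac12]\quad(k\geq1).
\]
We use the following standard properties, which go back to Arfi~\cite{Arf}.

\begin{fact}[{see \cite[Sections 3 and 4]{PZgen}}]\label{fct:clos}
Every level is closed under union, intersection and quotients. For $k\geq1$, the
class $\Sigma_k$ is also closed under concatenation $KL$ and marked concatenation
$KaL$. It equals $Pol(\Ds)$, where $\Ds$ consists of the complements of the
languages in $\Sigma_{k-1}$.
\end{fact}

In particular, $\Sigma_2$ contains $B^*$ for every $B\subseteq A$. It therefore
contains $\{\varepsilon\}$ and $\{a\}$ for every letter $a$. We call $L_1$
\emph{$\Ds$-separable} from $L_2$ if some language of $\Ds$ contains $L_1$ and is
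disjoint from $L_2$.

\medskip\noindent\textbf{Morphisms.}
Throughout, $\omega\geq2$ is an integer such that $\omega$-th powers are
idempotent in all finite monoids under discussion. A \emph{$\Ds$-morphism} is a
surjective morphism $\eta:A^*\to N$ onto a finite monoid with
$\eta^{-1}(x)\in\Ds$ for all $x\in N$. Let $\Ds$ be $\Cs$ or $\SF(\Cs)$. The
syntactic morphism of a language of $\Ds$ is a $\Ds$-morphism, since its fibers
are Boolean combinations of quotients of the language. Moreover, finitely many
$\Ds$-morphisms are refined by a single one. The next lemma is the easy half of
the known characterization of star-free closure~\cite{Str,PZsf}.

\begin{lemma}\label{lem:stutter}
For every $\SF(\Cs)$-morphism $\gamma:A^*\to M$, there is a $\Cs$-morphism
$\eta:A^*\to N$ such that, for all $u\in A^*$,
\begin{equation}\label{eq:stutter}
\eta(u)\text{ is idempotent}\quad\Longrightarrow\quad
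\gamma(u)^{\omega}=\gamma(u)^{\omega+1}.
\end{equation}
\end{lemma}

\begin{proof}
Call a language $K$ \emph{stable} if there are a $\Cs$-morphism $\eta$ and an
integer $m\geq1$ such that $vu^mw\in K\Leftrightarrow vu^{m+1}w\in K$ for all
words $u,v,w$ with $\eta(u)$ idempotent. Languages of $\Cs$ are stable. Finitely
many stable languages admit a common pair $(\eta,m)$, so Boolean operations
preserve stability.

Suppose that $(\eta,m)$ works for $K$ and $L$. If $vu^{2m+1}w\in KaL$, then one
side of the marked letter contains $m$ consecutive copies of $u$, and we may add
one. If $vu^{2m+2}w\in KaL$, then one side contains $m+1$ copies, and we may
remove one. So $KaL$ is stable. Hence all languages of $\SF(\Cs)$ are stable, and
it suffices to take a common pair for the fibers of $\gamma$.
\end{proof}

We also need an elementary way to cut sequences.

\begin{fact}\label{fct:cut}
Let $z_1,\dots,z_m$ belong to a finite set $Z$. Then $\{1,\dots,m\}$ can be
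partitioned into at most $|Z|$ intervals $[i,j]$, each satisfying $z_i=z_j$.
\end{fact}

\begin{proof}
End the first interval at the last occurrence of $z_1$, and repeat with the rest
of the sequence.
\end{proof}

\section{Idempotent relations and their loops}\label{sec:rel}

Let $Q$ be a set with $n$ elements, and let $\Rel(Q)$ be the monoid of binary
relations on $Q$, composed from left to right. Chains of regular $\Jc$-classes in
$\Rel(Q)$ can have quadratic length~\cite{Jec}, so an induction on $\Jc$-classes
is too expensive for our purpose. We use a rank with values in $\{0,\dots,n\}$
instead, and relate it to the strongly connected components of idempotents.
Counting these components is a familiar device in work on limitedness; see for
instance~\cite{Kir}.

\medskip\noindent\textbf{Rank.}
The \emph{rank} $h(s)$ of $s\in\Rel(Q)$ is the largest $r$ for which there are
$p_1,\dots,p_r,q_1,\dots,q_r\in Q$ with
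\begin{equation}\label{eq:tri}
(p_i,q_i)\in s\ \text{ for all $i$},\qquad
(p_i,q_j)\notin s\ \text{ for all $i<j$}.
\end{equation}
The $p_i$ are then distinct, and so are the $q_i$. Thus $h(s)\leq n$, and a
relation of rank $n$ contains a permutation of $Q$. Moreover,
\begin{equation}\label{eq:mono}
h(st)\leq\min(h(s),h(t)).
\end{equation}
Indeed, take witnesses $p_i,q_i$ for $st$, and choose $m_i$ with
$(p_i,m_i)\in s$ and $(m_i,q_i)\in t$. Then the $p_i,m_i$ are witnesses for $s$,
and the $m_i,q_i$ are witnesses for $t$.

\medskip\noindent\textbf{Components.}
Let $e\in\Rel(Q)$ be idempotent. An element $z\in Q$ is \emph{recurrent} if
$(z,z)\in e$. Two recurrent elements $z,z'$ are equivalent if $(z,z')$ and
$(z',z)$ both belong to $e$. The equivalence classes are the \emph{components}
of $e$.

\begin{lemma}\label{lem:comp}
Let $e,f,t\in\Rel(Q)$, with $e$ and $f$ idempotent.
\begin{enumerate}
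\item If $(p,q)\in e$, then $(p,z),(z,q)\in e$ for some recurrent $z$.
\item The relation $e$ has at most $h(e)$ components.
\item If $h(e)\leq1$, then $ete\subseteq e$.
\item If $h(e),h(f)\leq r\leq h(etf)$, then there is a bijection $\pi$ from the
components of $e$ to those of $f$ such that $Z\times\pi(Z)\subseteq etf$ for
every component $Z$ of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $e=e^{n+2}$, there is an $e$-path from $p$ to $q$ with $n+1$ inner
vertices. Two of them coincide.

(2) The relation $e$ induces a partial order on its components. List them as
$Z_1,Z_2,\dots$ so that $e$ does not meet $Z_i\times Z_j$ for $i<j$. Any choice
of $p_i=q_i\in Z_i$ satisfies~\eqref{eq:tri}.

(3) Let $(p,q)\in ete$. By (1), there are recurrent $z,z'$ with $(p,z)\in e$ and
$(z',q)\in e$. By (2), they lie in the same component. Hence $(p,q)\in e$.

(4) Take $p_1,\dots,p_r,q_1,\dots,q_r$ satisfying~\eqref{eq:tri} for $etf$. By
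(1), there are $z_i$ recurrent for $e$ and $z'_i$ recurrent for $f$ such that
\[
(p_i,z_i)\in e,\qquad (z_i,z'_i)\in etf,\qquad (z'_i,q_i)\in f.
\]
Let $i<j$. If $z_i$ and $z_j$ were equivalent, or if $z'_i$ and $z'_j$ were, we
would get $(p_i,q_j)\in etf$. So the $z_i$ lie in $r$ distinct components of $e$,
and the $z'_i$ lie in $r$ distinct components of $f$. By (2), there are no other
components. Let $\pi$ send the component of $z_i$ to that of $z'_i$.
\end{proof}

\medskip\noindent\textbf{Loops.}
An \emph{$e$-loop} is a relation $\ell=e\ell e$ for which there is a permutation
$\pi$ of the components of $e$ with $Z\times\pi(Z)\subseteq\ell$ for all $Z$. A
product of $e$-loops is an $e$-loop. Furthermore,
\begin{equation}\label{eq:loop}
e\subseteq\ell^\omega\qquad\text{for every $e$-loop $\ell$.}
\end{equation}
To see this, let $d$ be the order of $\pi$. The relation
$\ell^\omega=\ell^{d\omega}$ contains $(z,z)$ for every recurrent $z$. Since
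$\ell^\omega=e\ell^\omega e$, Lemma~\ref{lem:comp}(1) gives~\eqref{eq:loop}.

Write $s^\sharp=s^\omega\cup s^{\omega+1}$. Given a finite monoid $N$, call a
submonoid $S$ of $N\times\Rel(Q)$ \emph{saturated} if $(x,s^\sharp)\in S$
whenever $(x,s)\in S$ and $x$ is idempotent. This is Henckell's closure
rule~\cite{Hen}, relativized to $N$ as in~\cite{PZsf}. The following lemma is
the key to the linear bound: it allows us to treat all loops at once, without
telling them apart.

\begin{lemma}\label{lem:top}
Let $S$ be saturated, let $x\in N$, and let $e\in\Rel(Q)$ be idempotent. Suppose
that the set $\Lambda$ of $e$-loops $\ell$ with $(x,\ell)\in S$ is nonempty. Then
there is a relation $t$ such that $(x^{\omega+1},t)\in S$ and $\ell\subseteq t$
for all $\ell\in\Lambda$.
\end{lemma}

\begin{proof}
Write $\Lambda=\{\ell_1,\dots,\ell_m\}$ and put $k_i=\ell_i\ell_1^{\omega-1}$.
This is an $e$-loop with $(x^\omega,k_i)\in S$, so $(x^\omega,k_i^\sharp)\in S$.
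Let $t=k_1^\sharp\cdots k_m^\sharp\,\ell_1$. Then $(x^{\omega+1},t)\in S$.

By~\eqref{eq:loop}, the relation $k_i^\sharp$ contains both $e$ and $k_ie=k_i$.
Using $k_i$ in the $i$-th factor and $e$ in the others, we obtain
$t\supseteq k_i\ell_1=\ell_i\ell_1^\omega\supseteq\ell_ie=\ell_i$.
\end{proof}

\section{Separation: a linear bound}\label{sec:sep}

Fix a basis $\Cs$ and an automaton with state set $Q$, where $|Q|=n\geq2$. Let
$\alpha:A^*\to\Rel(Q)$ be its transition morphism. For a $\Cs$-morphism
$\eta:A^*\to N$, let $S_\eta$ be the least saturated submonoid of
$N\times\Rel(Q)$ that contains $(\eta(w),\alpha(w))$ for all words $w$. We derive
Theorem~\ref{thm:sep} from the following statement.

\begin{proposition}\label{prop:cover}
For every $\Cs$-morphism $\eta$, there are languages $K_\sigma\in\Sigma_n$,
indexed by $\sigma\in S_\eta$, whose union is $A^*$ and such that
$\alpha(w)\subseteq s$ for all $w\in K_{(x,s)}$.
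\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sep}, assuming
Proposition~\ref{prop:cover}]
Let $I_i$ and $F_i$ be the initial and final states for $L_i$. Let $\gamma$ be
the syntactic morphism of a separator in $\SF(\Cs)$, and take $\eta$ from
Lemma~\ref{lem:stutter}. We claim that every $(x,s)\in S_\eta$ has the following
property:
\begin{quote}
There is a word $u$ with $\eta(u)=x$ such that each pair of $s$ belongs to
$\alpha(w)$ for some word $w$ with $\gamma(w)=\gamma(u)$.
\end{quote}
This holds for the generators and is preserved by products. Suppose that $u$
works for $(x,s)$ and that $x$ is idempotent. The pairs of $s^\omega$ and of
$s^{\omega+1}$ are then realized by words with images $\gamma(u)^\omega$ and
$\gamma(u)^{\omega+1}$. These images are equal by~\eqref{eq:stutter}. So
$u^\omega$ works for $(x,s^\sharp)$, which proves the claim.

Let $K\in\Sigma_n$ be the union of the languages $K_{(x,s)}$ for which $s$ meets
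$I_1\times F_1$. Then $L_1\subseteq K$. If $K$ met $L_2$, one of these relations
$s$ would meet $I_2\times F_2$ as well. The claim would give a word of $L_1$ and
a word of $L_2$ with the same image under $\gamma$. This is impossible, since
$\gamma$ recognizes a separator.
\end{proof}

We now prove Proposition~\ref{prop:cover}. Fix $\eta:A^*\to N$ and write
$S=S_\eta$. The rank of $(x,s)\in S$ is defined to be $h(s)$.

\medskip\noindent\textbf{Systems.}
A \emph{system of level $k$} is a family $\Kb=(K_\sigma)_{\sigma\in S}$ of
languages in $\Sigma_k$ such that:
\begin{itemize}
\item if $w\in K_{(x,s)}$, then $\eta(w)=x$ and $\alpha(w)\subseteq s$;
\item if $w$ is empty or a single letter, then $w\in K_{(\eta(w),\alpha(w))}$.
\end{itemize}
When $w\in K_\sigma$, we call $\sigma$ a \emph{$\Kb$-label} of $w$. A word may
have several labels, or none. Our goal is a system of level $n$ in which every
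word has a label.

Let $\Kb^m$ be the family whose member of index $\sigma$ is the union of the
products $K_{\sigma_1}\cdots K_{\sigma_m}$ with
$\sigma_1\cdots\sigma_m=\sigma$. It is a system of the same level as $\Kb$, and
its members grow with $m$. We say that $\Kb$ is \emph{$r$-complete} if every word
either has a label, or has a factor with a label of rank at most~$r$.

\begin{lemma}\label{lem:base}
There is an $(n-1)$-complete system of level $2$.
\end{lemma}

\begin{lemma}\label{lem:step}
Suppose that there is an $r$-complete system of level $k\geq2$.
\begin{enumerate}
\item If $r\geq2$, there is an $(r-1)$-complete system of level $k+1$.
\item If $r=1$, there is a system of level $k$ in which every word has a label.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cover}, assuming
Lemmas~\ref{lem:base} and~\ref{lem:step}]
Start with Lemma~\ref{lem:base} and apply the first item of
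Lemma~\ref{lem:step} exactly $n-2$ times. The result is a $1$-complete system of
level $n$, to which we apply the second item.
\end{proof}

Both lemmas use the same construction. A \emph{tag} of a language $P$ is an
element $(x,s)\in S$ such that $\alpha(w)\subseteq s$ for all $w\in P$. Unlike a
label, a tag imposes nothing on $\eta(w)$. Let $\Ps$ be a finite set of tagged
languages in $\Sigma_k$. Assume that it includes $\{w\}$ with the tag
$(\eta(w),\alpha(w))$ whenever $|w|\leq1$. For $m\geq1$, define a family
$\langle\Ps\rangle_m$ whose member of index $(x,s)$ is
\[
\eta^{-1}(x)\ \cap\ \bigcup P_1\cdots P_m.
\]
Here the union ranges over all $P_1,\dots,P_m\in\Ps$ whose tags have product
$(x,s)$. This is a system of level $k$. A word $w$ has a label in it as soon as
$w$ is a product of at most $m$ words from languages of $\Ps$, and the first
components of the corresponding tags multiply to $\eta(w)$.

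\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $B$ be the set of letters $a$ with $h(\alpha(a))=n$. For $w\in B^*$, the
relation $\alpha(w)$ contains a permutation, so it is an $\id$-loop. By
Lemma~\ref{lem:top}, each nonempty language
\[
P_y=B^*\cap\eta^{-1}(y)\in\Sigma_2
\]
has a tag with first component $y^{\omega+1}$. Let $\Ps$ consist of these tagged
languages and the required singletons. We show that $\langle\Ps\rangle_{2|N|}$ is
$(n-1)$-complete.

A word outside $B^*$ contains a letter with a label of rank at most $n-1$.
Consider now $w=a_1\cdots a_m\in B^*$, and apply Fact~\ref{fct:cut} to the
elements $z_i=\eta(a_1\cdots a_i)$. Split each interval $[i,j]$ into the letter
$a_i$ and the word $a_{i+1}\cdots a_j$. The latter lies in some $P_y$ with
$z_iy=z_i$. Therefore $z_iy^{\omega+1}=z_i=z_j$. Interval by interval, the first
components of the tags thus multiply to $\eta(w)$. So $w$ has a label.
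\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\Kb$ be $r$-complete of level $k$, and put
$\Lb=(L_\sigma)_{\sigma\in S}=\Kb^{2|S|+2}$. An \emph{anchor} of $\sigma\in S$ is
an idempotent $\theta\in S$ of rank at most $r$ such that $\sigma\theta=\sigma$.
We call $\sigma$ \emph{anchored} if it has an anchor.

\medskip\noindent\emph{Step 1: blocks.}
We show that every word can be written as
\begin{equation}\label{eq:blocks}
b_1\cdots b_m\,b'\qquad(m\geq0),
\end{equation}
where each $b_i$ has an anchored $\Lb$-label and $b'$ has an $\Lb$-label.

First, every word $w$ can be written as $c_1\cdots c_l\,c'$, where each $c_i$ has
a $\Kb^2$-label $\tau_i$ of rank at most $r$ and $c'$ has a $\Kb$-label. To prove
this, call a word \emph{low} if it has a $\Kb$-label of rank at most $r$. If
$\varepsilon$ is low, take the letters of $w$ as the $c_i$ and
use~\eqref{eq:mono}. Otherwise we use induction on $|w|$. If $w$ has a
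$\Kb$-label, take $l=0$. If not, write $w=uvw'$, where $v$ is an occurrence of a
low factor that ends as early as possible. Since $v$ is nonempty, $u$ has no low
factor. Hence $u$ has a $\Kb$-label. Set $c_1=uv$ and continue with $w'$.

If $l>|S|$, then $\tau_1\cdots\tau_i=\tau_1\cdots\tau_j$ for some
$1\leq i<j\leq|S|+1$. This element is an $\Lb$-label of $b_1=c_1\cdots c_j$, and
$(\tau_{i+1}\cdots\tau_j)^\omega$ is an anchor for it. We repeat this until at
most $|S|$ of the words $c_i$ remain. Together with $c'$, they form $b'$.

\medskip\noindent\emph{Step 2: the new languages.}
If $r=1$, let $G=A^*$ and $k'=k$. If $r\geq2$, let $k'=k+1$, and let $G$ be the
set of words none of whose factors has an $\Lb^3$-label of rank less than $r$. In
the second case the complement of $G$ belongs to $\Sigma_k$; this is the only
complementation in the proof. In both cases $G\in\Sigma_{k'}$, and $G$ is closed
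under taking factors. For anchored $\sigma\in S$ and $y\in N$, define
\[
P_{\sigma,y}=G\ \cap\ L_\sigma\bigl(\eta^{-1}(y)\cap A^*L_\sigma\bigr)
\ \in\ \Sigma_{k'}.
\]

\begin{claim}
Let $\sigma=(x,s)$. If $P_{\sigma,y}$ is nonempty, it has a tag $(x',s')$ such
that $zx'=zx$ for every $z\in N$ with $zxy=zx$.
\end{claim}

Fix an anchor $\theta=(g,e)$ of $\sigma$, so that $xg=x$ and $se=s$. Let
$w\in P_{\sigma,y}$. Write $w=uvu'$ with $u,u'\in L_\sigma$ and $\eta(vu')=y$. If
$r=1$, then Lemma~\ref{lem:comp}(3) gives
\[
\alpha(w)\subseteq s\,\alpha(v)\,s=s\,\bigl(e\,\alpha(v)s\,e\bigr)
\subseteq se=s,
\]
so $\sigma$ itself is a suitable tag.

Assume now that $r\geq2$. Write $v=b_1\cdots b_mb'$ as in~\eqref{eq:blocks}, with
labels $\sigma_1,\dots,\sigma_m,\tau$. Put
\[
b_0=u,\qquad \sigma_0=\sigma,\qquad b_{m+1}=b'u',\qquad \sigma_{m+1}=\tau\sigma.
\]
Each $\sigma_i$ has an anchor, and we choose $\theta$ for both $\sigma_0$ and
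$\sigma_{m+1}$. Let $s_i$ and $e_i$ be the second components of $\sigma_i$ and of
its anchor. For $1\leq i\leq m+1$, the factor $b_{i-1}b_i$ of $w$ has the
$\Lb^3$-label $\sigma_{i-1}\sigma_i$. Since $w\in G$, we get
\[
r\ \leq\ h(s_{i-1}s_i)\ =\ h(s_{i-1}\cdot e_{i-1}s_ie_i)
\ \leq\ h(e_{i-1}s_ie_i).
\]
So Lemma~\ref{lem:comp}(4) applies to each $e_{i-1}s_ie_i$. Composing the
bijections that it provides shows that
\[
\ell=(e_0s_1e_1)(e_1s_2e_2)\cdots(e_ms_{m+1}e_{m+1})=e\,s_1\cdots s_{m+1}
\]
is an $e$-loop. Moreover, $(gy,\ell)=\theta\sigma_1\cdots\sigma_{m+1}\in S$.

Let $t$ be the relation given by Lemma~\ref{lem:top} for $gy$ and $e$. It does
not depend on $w$, and
\[
\alpha(w)\subseteq s\,s_1\cdots s_{m+1}=s\ell\subseteq st.
\]
Thus $(x(gy)^{\omega+1},st)\in S$ is a tag of $P_{\sigma,y}$. If $zxy=zx$, then
right multiplication by $g$ and by $y$ fixes $zx$, so $zx(gy)^{\omega+1}=zx$. The
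claim is proved.

\medskip\noindent\emph{Step 3: the new system.}
Let $\Ps$ consist of the required singletons, the members of $\Lb^3$ tagged by
their indices, and the nonempty languages $P_{\sigma,y}$ tagged as in the claim.
Consider the system $\langle\Ps\rangle_{|N||S|+1}$, which has level~$k'$. Every
$\Lb^3$-label remains a label in it. So a word outside $G$ has a factor with a
label of rank at most $r-1$. Both items of the lemma will follow once we show
that every $w\in G$ has a label.

Write $w=b_1\cdots b_mb'$ as in~\eqref{eq:blocks}, with anchored labels
$\sigma_i=(x_i,s_i)$. Let $z_i=\eta(b_1\cdots b_i)$, with $z_0=1$. Apply
Fact~\ref{fct:cut} to the pairs $(z_i,\sigma_i)$. This gives at most $|N||S|$
intervals $[i,j]$.
\begin{itemize}
\item If $i=j$, we give $b_i$ the tag $\sigma_i$, and $z_{i-1}x_i=z_j$.
\item If $i<j$, let $y=\eta(b_{i+1}\cdots b_j)$. Since $G$ is closed under
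factors and $\sigma_j=\sigma_i$, the word $b_i\cdots b_j$ belongs to
$P_{\sigma_i,y}$. We have $z_{i-1}x_iy=z_j=z_i=z_{i-1}x_i$. By the claim, the
first component $x'$ of the tag satisfies $z_{i-1}x'=z_j$.
\end{itemize}
Finally, we tag $b'$ by its $\Lb$-label. The first components of all these tags
multiply to $\eta(w)$, so $w$ has a label.
\end{proof}

\begin{remark}
The same argument handles the covering problem. Let $L_0,\dots,L_m$ be recognized
by the automaton. Suppose that $L_0$ is covered by finitely many languages of
$\SF(\Cs)$, none of which meets all of $L_1,\dots,L_m$. Then there is such a
cover in $\Cs[n-\frac12]$. Indeed, choose $\gamma$ recognizing every language of
the given cover, and keep those $K_{(x,s)}$ for which $s$ meets $I_0\times F_0$.
\end{remark}

\section{Membership: ladders in the syntactic monoid}\label{sec:memb}

We turn to Theorem~\ref{thm:ladder}. The proof refines Sch\"utzenberger's
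induction on the $\Jc$-order~\cite{Sch}. We show that a $\Jc$-class costs at most
one alternation, and that it costs none if it is not regular or if it is too
narrow. The last point uses Theorem~\ref{thm:sep}.

We assume the basic facts on Green's relations in finite monoids~\cite{Pin}. In
particular, we use Green's lemma, and the fact that $\Jc$-equivalent elements
that are $\Rc$-comparable (resp.\ $\Lc$-comparable) are $\Rc$-equivalent
(resp.\ $\Lc$-equivalent).

Fix an $\SF(\Cs)$-morphism $\gamma:A^*\to M$, and take $\eta:A^*\to N$ from
Lemma~\ref{lem:stutter}. For a $\Jc$-class $J$, let $d(J)\geq0$ be the maximal
length of a ladder all of whose classes are above or equal to $J$. We write $p>J$
when the class of $p\in M$ is strictly above $J$. For $t\in M$, let
\[
\Stay(t)=\{w\in A^*\mid t\gamma(w)\mathrel{\Rc}t\}.
\]

\begin{proposition}\label{prop:ladder}
For every $\Jc$-class $J$ and every $t\in J$, the languages $\Stay(t)$ and
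$\gamma^{-1}(t)$ belong to $\Sigma_{d(J)+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}, assuming
Proposition~\ref{prop:ladder}]
Let $\gamma$ be the syntactic morphism of $L$. If $M$ has no ladder of length
$k$, then $d(J)+1\leq k$ for all $J$, and so $L\in\Sigma_k$. This proves the
first assertion. A class of width at least $i$ has at least $i^2$ elements, and
the minimal ideal is disjoint from every ladder. This proves the second.
\end{proof}

The monoid $M$ may contain nontrivial groups. The next lemma shows that $\eta$
accounts for them.

\begin{lemma}\label{lem:group}
If $t\gamma(u)\mathrel{\Rc}t$, $\ t\gamma(v)\mathrel{\Hc}t\gamma(u)$ and
$\eta(u)=\eta(v)$, then $t\gamma(u)=t\gamma(v)$.
\end{lemma}

\begin{proof}
Let $H$ be the $\Hc$-class of $t$, and choose a word $z$ with $t\gamma(uz)=t$. By
Green's lemma, right multiplication by $\gamma(z)$ is a bijection from the
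$\Hc$-class of $t\gamma(u)$ onto $H$. Hence $t\gamma(vz)\in H$, and right
multiplication by $\gamma(vz)$ is a permutation $\pi$ of $H$.

The element $\gamma(uz)$ fixes $H\subseteq Mt$ pointwise. So the word
$w=vz(uz)^{\omega-1}$ also acts on $H$ as $\pi$. Its image
$\eta(w)=\eta(uz)^\omega$ is idempotent. By~\eqref{eq:stutter}, we get
$\pi^\omega=\pi^{\omega+1}$, so $\pi$ is the identity. Thus
$t\gamma(vz)=t=t\gamma(uz)$, and the first bijection gives
$t\gamma(v)=t\gamma(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
We assume the statement for all classes strictly above $J$. Let $d$ be the
maximum of $d(J')$ over these classes, with $d=0$ if there are none. Then
$d\leq d(J)$, and $\gamma^{-1}(p)\in\Sigma_{d+1}$ for all $p>J$. We first treat
$\Stay(t)$ for $t\in J$. If $J$ is the minimal ideal, then $\Stay(t)=A^*$.
Otherwise there are three cases.

\medskip\noindent\emph{Case 1: $J$ is not regular.}
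Let $e$ be an idempotent in the minimal ideal of the submonoid
$T=\{m\in M\mid tm=t\}$. Since $te=t$ and $J$ is not regular, we have $e>J$. It
therefore suffices to prove that $\Stay(t)=\Stay(e)$.

If $e\gamma(w)m=e$, then $t\gamma(w)m=t$. Conversely, if $t\gamma(w)m=t$, then
$\gamma(w)m\in T$. So $e\gamma(w)m$ lies in the minimal ideal of $T$ and is
$\Rc$-equivalent to $e$. Hence $e\gamma(w)\mathrel{\Rc}e$.

\medskip\noindent\emph{Case 2: $J$ is regular, of width greater than $d$.}
A ladder of length $d$ strictly above $J$ can be extended by $J$, so
$d(J)\geq d+1$. It suffices to show that the complement of $\Stay(t)$ is in
$\Sigma_{d+1}$. If $1\in J$, this complement is the union of the languages
$A^*bA^*$ with $b\in A$ and $\gamma(b)\notin J$. Otherwise we claim that it is
the union of the following languages, where $a,b\in A$ and $p>J$:
\begin{align*}
&\gamma^{-1}(p)\,b\,A^* &&\text{with } tp\gamma(b)\notin J,\\
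&A^*a\,\gamma^{-1}(p)\,b\,A^*
 &&\text{with } \gamma(a)p\in J \text{ and } \gamma(a)p\gamma(b)\notin J.
\end{align*}
For $w$ in any of these languages, $t\gamma(w)$ is strictly below $J$.
Conversely, let $w\notin\Stay(t)$, and let $ub$ be its shortest prefix outside
$\Stay(t)$. Then $t\gamma(u)\in J$. If $\gamma(u)>J$, then $w$ lies in a language
of the first kind. Otherwise $\gamma(u)\in J$. Let $av$ be the shortest suffix of
$u$ with image in $J$. Then $\gamma(v)>J$ and
$\gamma(av)\mathrel{\Lc}t\gamma(u)$. It follows that
$\gamma(avb)\mathrel{\Lc}t\gamma(ub)$, so $\gamma(avb)\notin J$. Thus $w$ lies in
a language of the second kind.

\medskip\noindent\emph{Case 3: $J$ is regular, of width at most $d$.}
We show that $\Stay(t)\in\Sigma_{d+1}$. Suppose first that $J$ has at most $d$
$\Lc$-classes. Words act on these classes by right multiplication, with an extra
sink state for products that leave $J$. This gives a complete deterministic
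automaton with between $2$ and $d+1$ states. It recognizes $\Stay(t)$, which
belongs to $\SF(\Cs)$. We conclude by Corollary~\ref{cor:dfa}.

Suppose now that $J$ has at most $d$ $\Rc$-classes. Words act on them by left
multiplication, again with a sink; denote this action by $w\cdot R$. Let $F$ be
the set of $\Rc$-classes $R'$ of $J$ with $tR'\subseteq J$. Note that whether
$tm\in J$ depends only on the $\Rc$-class of $m$. We have
\[
\Stay(t)=\bigcup_R\ \{w\mid w\cdot R\in F\},
\]
where $R$ ranges over the $\Rc$-classes of $J$. The inclusion from right to left
is clear. Conversely, if $t\gamma(w)\in J$, regularity gives an idempotent
$e\in J$ with $t\gamma(w)e=t\gamma(w)$, and we take for $R$ the class of $e$.

Consider the nondeterministic automaton whose states are the $\Rc$-classes of $J$
and the sink, with a transition labeled $a$ from $a\cdot q$ to $q$ for each state
$q$. It recognizes each language in the union, as well as its complement. These
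languages are recognized by $\gamma$, so they lie in $\SF(\Cs)$. By
Theorem~\ref{thm:sep}, they lie in $\Sigma_{d+1}$.

\medskip\noindent\emph{The fibers.}
It remains to express $\gamma^{-1}(s)$ for $s\in J$. For $t\mathrel{\Rc}s$, let
$X_t=\{\eta(u)\mid t\gamma(u)=s\}$ and
\[
V_t=\Stay(t)\cap\eta^{-1}(X_t)\ \in\ \Sigma_{d(J)+1}.
\]
If $1\in J$, then $J$ is a single $\Hc$-class, and $\gamma^{-1}(s)=V_1$ by
Lemma~\ref{lem:group}. Otherwise we claim that
\[
\gamma^{-1}(s)=
\Bigl(\bigcup_{p,a}\gamma^{-1}(p)\,a\,V_{p\gamma(a)}\Bigr)\ \cap\
\Bigl(\bigcup_{q,b}A^*\,b\,\gamma^{-1}(q)\Bigr),
\]
where $p,q>J$ and $a,b\in A$ satisfy $p\gamma(a)\mathrel{\Rc}s$ and
$\gamma(b)q\mathrel{\Lc}s$. The right-hand side belongs to $\Sigma_{d(J)+1}$, so
this will finish the proof.

If $\gamma(w)=s$, the shortest prefix and the shortest suffix of $w$ with image
in $J$ show that $w$ belongs to both unions. Conversely, let $w$ belong to both.
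The first gives $\gamma(w)=t\gamma(v)\mathrel{\Rc}s$, with $t=p\gamma(a)$ and
$v\in V_t$. The second gives $\gamma(w)\leq_{\Lc}s$. Hence
$\gamma(w)\mathrel{\Hc}s$. By the definition of $V_t$, there is a word $u$ with
$\eta(u)=\eta(v)$ and $t\gamma(u)=s$. Lemma~\ref{lem:group} now gives
$\gamma(w)=s$.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

We prove Theorem~\ref{thm:opt} with bounded counters. These are variants, with a
neutral letter, of the examples of Brzozowski and Knast~\cite{BK}. The method is
classical; the point is that the examples meet our upper bounds exactly.

We work with a basis $\Cs$ and three words $w_+,w_-,w_0$ such that
\begin{equation}\label{eq:three}
\text{every $\Cs$-morphism sends $w_+$, $w_-$ and $w_0$ to one and the same
idempotent.}
\end{equation}

\medskip\noindent\textbf{Sequences of words.}
We consider sequences $\su=(u_i)_{i\geq1}$ of nonempty products of these three
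words. Sequences are multiplied termwise, a word stands for a constant sequence,
and $\su^\infty$ denotes $(u_i^{\,i})_{i\geq1}$.

Write $\su\leq_k\sv$ if, for each $K\in\Sigma_k$, the implication
$u_i\in K\Rightarrow v_i\in K$ holds for all large $i$. This preorder is
compatible with multiplication, because $K$ has finitely many two-sided quotients
and all of them lie in $\Sigma_k$. Write $\su\approx\sv$ if
$\su\leq_k\sv\leq_k\su$ for every $k$. By~\eqref{eq:three} and
Lemma~\ref{lem:stutter},
\[
\su^\infty\su\ \approx\ \su^\infty\ \approx\ \su^\infty\su^\infty .
\]
The next lemma is a form of the inequality of Pin and Weil~\cite{PW} for
polynomial closure; see also~\cite{PZgen}.

\begin{lemma}\label{lem:pw}
Let $k\geq0$. If $\sv\leq_k\su^\infty$, then
$\su^\infty\leq_{k+1}\su^\infty\sv\,\su^\infty$.
\end{lemma}

\begin{proof}
By Fact~\ref{fct:clos}, it suffices to consider a monomial
$K=K_0a_1\cdots a_dK_d$ in which the complement of each $K_j$ is in $\Sigma_k$.
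Let $i$ be large, put $w=u_i^{\,i}$, and suppose that $w\in K$. Then
$w^{d+3}\in K$. In a factorization witnessing this, one of the $d+1$ inner copies
of $w$ contains no marked letter. It therefore lies within the factor belonging
to some $K_j$. Applying $\sv\leq_k\su^\infty$ to the complements of the quotients
of $K_j$, we may replace this copy by $v_i$. So $w^pv_iw^q\in K$ for some
$1\leq p,q\leq d+1$. Since $i$ is large, this gives $wv_iw\in K$.
\end{proof}

Define $\se_1=w_0^\infty$, $\ \sa_1=\se_1w_+\se_1$, $\ \sbb_1=\se_1w_-\se_1$, and
for $k\geq1$,
\[
\se_{k+1}=(\sa_k\sbb_k)^\infty,\qquad
\sa_{k+1}=\se_{k+1}\sa_k\se_{k+1},\qquad
\sbb_{k+1}=\se_{k+1}\sbb_k\se_{k+1}.
\]

\begin{lemma}\label{lem:seq}
For every $k\geq1$, we have $\se_k\leq_k\sa_k$ and $\se_k\leq_k\sbb_k$. Moreover,
$\se_{k+1}\leq_k\se_{k+1}\sa_k\leq_k\se_{k+1}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:three}, any two of our sequences are related by $\leq_0$. So
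Lemma~\ref{lem:pw} gives the first assertion for $k=1$. Assume it for some $k$.
Then
\[
\sa_k\approx\sa_k\se_k\leq_k\sa_k\sbb_k
\qquad\text{and}\qquad
\sbb_k\approx\se_k\sbb_k\leq_k\sa_k\sbb_k.
\]
Hence $\sa_{k+1}\leq_k\se_{k+1}$. By Lemma~\ref{lem:pw},
$\se_{k+1}\leq_{k+1}\se_{k+1}\sa_{k+1}\se_{k+1}\approx\sa_{k+1}$. The same
argument applies to $\sbb_{k+1}$, which completes the induction. The second
assertion follows from
\[
\se_{k+1}\approx\se_{k+1}\se_k\leq_k\se_{k+1}\sa_k
\leq_k\se_{k+1}\sa_k\sbb_k\approx\se_{k+1}.\qedhere
\]
\end{proof}

Give $w_+,w_-,w_0$ the weights $1,-1,0$. By induction on $k$, the terms of our
sequences, read as products of these three words, have the following weights:
\[
\begin{array}{c|c|c}
 & \text{total weight} & \text{weights of prefixes}\\ \hline
\se_k & 0 & \text{between $0$ and $k-1$}\\
\sa_k & 1 & \text{between $0$ and $k$}\\
\sbb_k & -1 & \text{between $-1$ and $k-1$}
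\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
For the two classical bases, \eqref{eq:three} holds when $w_+,w_-,w_0$ are three
distinct letters. Any further letter receives weight $0$.

\smallskip
(1) Consider a counter with values in $\{0,\dots,n-1\}$. Each letter adds its
weight, except that a move out of this range is ignored. Let $T_n$ be the set of
words that lead from $0$ to $0$. Letters act by order-preserving maps, so the
transition monoid is aperiodic. By Sch\"utzenberger's theorem, $T_n$ is
star-free.

By the table, the terms of $\se_n$ lead from $0$ to $0$, while those of
$\se_n\sa_{n-1}$ lead from $0$ to $1$. By Lemma~\ref{lem:seq}, each language of
$\Sigma_{n-1}$ eventually contains both or neither of two corresponding terms.
The same is then true of Boolean combinations of such languages. So
$T_n\notin\Cs[n-1]$.

\smallskip
(2) Let $D_k$ consist of the words of weight $0$ whose prefixes all have weight
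in $\{0,\dots,k-1\}$. It contains every term of $\se_k$ and no term of $\sa_k$.
By Lemma~\ref{lem:seq}, $D_k\notin\Sigma_k$.

The language $D_k$ is recognized by the monoid of partial translations between
subintervals of $\{0,\dots,k-1\}$, which is aperiodic. This monoid consists of
the empty map and, for each $1\leq j\leq k$, of $(k-j+1)^2$ maps with a domain of
size $j$. So the syntactic monoid of $D_k$ has at most $1+\sum_{i=1}^ki^2$
elements. Theorem~\ref{thm:ladder} gives equality.

\smallskip
Finally, let $\Cs$ be any finite basis, and let $a,b$ be distinct letters. There
is a finest $\Cs$-morphism. Choose $p\geq1$ so that all $p$-th powers are
idempotent in its image. Then~\eqref{eq:three} holds for
\[
w_0=(b^pa)^p,\qquad w_+=b^{2p}a(b^pa)^{p-1},\qquad w_-=b^{3p}a(b^pa)^{p-1}.
\]
Equip the counter of (1) with a register that counts, up to the threshold $3p$,
the letters $b$ read since the last $a$. On reading $a$, the counter is
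incremented if the register holds $2p$, decremented if it holds $3p$, and
unchanged otherwise. The register is then reset. Other letters have no effect.

This automaton has $(3p+1)n$ states. A word without $a$ acts aperiodically. After
one application of a word containing $a$, the value of the register is fixed, and
further applications act on the counter by an order-preserving map. So the
transition monoid is aperiodic. The argument of (1) shows that the set of words
leading from $(0,0)$ to $(0,0)$ is a star-free language outside $\Cs[n-1]$.
\end{proof}

\section{Conclusion}

For the languages recognized by an automaton with $n$ states, every concatenation
hierarchy has exhausted its separating power at level $n-\frac12$. For membership
with a syntactic monoid of size $m$, the corresponding level is about
$(3m)^{1/3}$. In the two classical hierarchies, bounded counters attain both
bounds.

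Two extremal questions remain. For separation of languages given by two distinct
automata, we do not know whether the sum $n_1+n_2$ can be replaced by
$\max(n_1,n_2)$ plus a constant. For separation of languages recognized by a
monoid with $m$ elements, our results place the worst-case level between about
$(3m)^{1/3}$ and $m$, and we have not determined its order of growth.

\end{document}
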